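\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\SD}{\operatorname{SD}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Set-theoretic solutions of the Yang--Baxter equation with the
minimality condition: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A=\oplus_{m\geq 0}A_m$ be the structure algebra of a finite
square-free non-degenerate set-theoretic solution $(X,r)$ of the
Yang--Baxter equation. Ced\'o, Jespers and Okni\'nski proved that
$\dim(A_2)\geq 2|X|-1$ and that, for $|X|>1$, equality holds exactly
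when the derived solution comes from a dihedral quandle of odd prime
order or from one of two quandles of orders $2$ and $3$. We give a
short, self-contained proof of this theorem. The new ingredient is an
elementary lemma on subsets of a group that are closed under
conjugation. It shows that the translations of an extremal quandle
have trivial squares, and the quandle can then be read off from a
single orbit of $r$. No retractions or extensions of solutions are
needed.
\end{abstract}

\section{Introduction}

The study of the Yang--Baxter equation on sets was proposed by
Drinfeld \cite{Dr}. A set-theoretic solution, or braided set, consists
of a non-empty set $X$ and a bijection $r\colon X^2\to X^2$ such that
$r_1r_2r_1=r_2r_1r_2$ on $X^3$. Here and below, $r_i$ applies $r$ to
the coordinates $i$ and $i+1$ of a tuple. We write
$r(x,y)=(\sigma_x(y),\gamma_y(x))$. The solution is non-degenerate if
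every $\sigma_x$ and every $\gamma_y$ is a permutation of $X$, and it
is square-free if $r$ fixes every pair $(x,x)$.

Since the work of Etingof, Schedler and Soloviev \cite{ESS} and of
Gateva-Ivanova and Van den Bergh \cite{GIVdB}, solutions have been
studied through the algebraic structures that they present. Over a
field $K$, one of these is the structure algebra
$$A=A(K,X,r)=K\langle X\mid xy=\sigma_x(y)\gamma_y(x),\
x,y\in X\rangle .$$
It is graded by length, and for finite $X$ the dimension of $A_2$
equals the number of $r$-orbits in $X^2$.

A solution of the form $r(x,y)=(\sigma_x(y),x)$ is called self
distributive ($\SD$). The square-free $\SD$ solutions correspond to
the quandles of Joyce \cite{Jo}. Soloviev \cite{So} attached to every
non-degenerate solution $(X,r)$ an $\SD$ solution $(X,r')$, its derived
solution, given by
$$r'(x,y)=\bigl(\gamma_x\sigma_{\gamma_y^{-1}(x)}(y),\,x\bigr).$$

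Gateva-Ivanova \cite{GI} asked how small $\dim(A_2)$ can be, and which
square-free solutions satisfy the minimality condition
$\dim(A_2)=2|X|-1$. The answer is the main result of Ced\'o, Jespers
and Okni\'nski \cite[Theorems~5.2 and~5.5, Corollary~5.6]{CJO}.

\begin{theorem}\label{main}
Let $(X,r)$ be a finite square-free non-degenerate braided set and let
$K$ be a field. Then $\dim(A(K,X,r)_2)\geq 2|X|-1$. If $|X|>1$, then
equality holds if and only if $(X,r')$ is isomorphic to one of the
following $\SD$ braided sets:
\begin{enumerate}
\item[(1)] $\Z/(p)$, for an odd prime $p$, with $\sigma_x(y)=2x-y$
(the dihedral quandle);
\item[(2)] $\{1,2\}$, with $\sigma_1=\sigma_2=\id$;
\item[(3)] $\{1,2,3\}$, with $\sigma_1=\sigma_2=\id$ and
$\sigma_3=(1,2)$.
\end{enumerate}
In each of these cases $|X|$ is prime. Moreover,
$\dim(A(K,X,r)_m)=\dim(A(K,X,r')_m)$ for all $m\geq 0$.
\end{theorem}

The classification in \cite{CJO} is obtained in three stages. First,
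the case where $x\mapsto\sigma_x$ is injective is settled by studying
centralizers and counting fixed-point-free elements in the group
generated by the $\sigma_x$ (Theorem~5.3 there). Next, a cocycle
computation excludes two-fold extensions of dihedral quandles
(Lemma~5.4). Finally, the general case is reached through iterated
retractions and an inspection of quandles with at most six elements
(Theorem~5.5). We know of no other proof. Later work on related orbit
problems concerns specified quandles: Dietzel, Feingesicht and Lebed
\cite{DFL} computed growth series for the dihedral ones, and Hosoo and
Wada \cite{HW} described the braid group orbits for those of order at
most four.

In this paper the three stages are replaced by one direct argument.
The minimality condition implies that the set $\cS$ of the permutations
$\sigma_x$ has only $|\cS|-1$ products of two distinct elements. If
$|\cS|\geq3$, this forces all elements of $\cS$ to have the same square
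(Lemma~\ref{squares}). Hence $\sigma_x^2(y)=\sigma_y^2(y)=y$ for all
$x,y\in X$. As this is obtained without assuming that
$x\mapsto\sigma_x$ is injective, there is nothing to retract. Following
one $r$-orbit then yields the dihedral law, the primality of $|\cS|$
and the equality $|X|=|\cS|$ (Theorem~\ref{classification}).

Several ingredients are not new. The reduction to $\SD$ solutions is
due to Soloviev \cite{So}. The count in Proposition~\ref{count} is that
of \cite[Theorem~5.2]{CJO}, with its equality case made explicit. The
description of an orbit by the powers of $\sigma_x\sigma_y$ is used in
the proofs of \cite[Theorem~5.3 and Proposition~6.2]{CJO}. What we add
is Lemma~\ref{squares} and the resulting proof of
Theorem~\ref{classification}. The lemma is in the spirit of results on
restricted sumsets (see Lev \cite{Lev} for abelian groups), but we are
not aware of an earlier occurrence of it.

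Section~\ref{prelim} contains the reduction, with a proof, so that no
external result is used. Section~\ref{general}, which is not needed
later, covers the companion bound of \cite{CJO} for solutions that need
not be square-free. The extremal solutions are checked in
Section~\ref{examples}, and Theorem~\ref{main} is proved in
Section~\ref{squarefree}.

\section{Preliminaries}\label{prelim}

This section collects the standard facts that reduce the problem to
counting orbits of $\SD$ braided sets.

\begin{remark}\label{orbits}
The algebra $A(K,X,r)$ is the algebra of the monoid with the same
presentation. Two words of length $m$ are equal in this monoid exactly
when they lie in the same orbit of $\langle r_1,\dots,r_{m-1}\rangle$
on $X^m$. So, for finite $X$, the number of these orbits is $\dim(A_m)$.
\end{remark}

\begin{remark}\label{sd}
Let $r(x,y)=(\sigma_x(y),x)$. Then $r$ is bijective if and only if
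every $\sigma_x$ is, so $\SD$ braided sets are non-degenerate. The maps
$r_1r_2r_1$ and $r_2r_1r_2$ send $(x,y,z)$ to
$$(\sigma_{\sigma_x(y)}\sigma_x(z),\sigma_x(y),x)\quad\text{and}\quad
(\sigma_x\sigma_y(z),\sigma_x(y),x),$$
respectively. Thus, for bijective $r$, the braid relation is
equivalent to
\begin{equation}\label{conj}
\sigma_{\sigma_x(y)}=\sigma_x\sigma_y\sigma_x^{-1}
\qquad\text{for all }x,y\in X.
\end{equation}
Equivalently, the product $\sigma_x\sigma_y$ is constant on the
$r$-orbit of $(x,y)$. The square-free condition reads $\sigma_x(x)=x$.
\end{remark}

The next lemma goes back to Soloviev \cite[Theorem~2.3]{So}; see also
Lu, Yan and Zhu \cite{LYZ} and Jespers, Kubat and Van Antwerpen
\cite[Proposition~1.4]{JKV}. The map $J_m$ in the proof is the guitar
map of Lebed and Vendramin \cite{LV}.

\begin{lemma}\label{derived}
Let $(X,r)$ be a finite non-degenerate braided set. Then $(X,r')$ is an
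$\SD$ braided set, which is square-free if $(X,r)$ is, and
$\dim(A(K,X,r)_m)=\dim(A(K,X,r')_m)$ for all $m\geq0$.
\end{lemma}

\begin{proof}
For $m\geq2$, define $J_m\colon X^m\to X^m$ by
$$J_m(x_1,\dots,x_m)=\bigl(\gamma_{x_m}\cdots\gamma_{x_2}(x_1),\ \dots,\
\gamma_{x_m}(x_{m-1}),\ x_m\bigr).$$
It is bijective, since $x_m,\dots,x_1$ can be recovered in turn. Put
$J=J_2$. Both $Jr$ and $r'J$ send $(x,y)$ to
$(\gamma_{\gamma_y(x)}\sigma_x(y),\gamma_y(x))$, so $r'=JrJ^{-1}$. If
$(X,r)$ is square-free, then $J$ fixes each $(x,x)$, and so does $r'$.

Let $F_z(x,y)=(\gamma_{\sigma_y(z)}(x),\gamma_z(y))$ be the last two
coordinates of $r_1r_2(x,y,z)$. The relation $(r_1r_2)r_1=r_2(r_1r_2)$
gives $F_zr=rF_z$, and its third coordinate reads
\begin{equation}\label{gamma}
\gamma_z\gamma_y=\gamma_{\gamma_z(y)}\gamma_{\sigma_y(z)}.
\end{equation}
By (\ref{gamma}), $JF_zJ^{-1}=\gamma_z\times\gamma_z$. Hence
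$\gamma_z\times\gamma_z$ commutes with $r'$.

Now apply $r_i$ to $(x_1,\dots,x_m)$ and consider the effect on its
image under $J_m$. The coordinates after the $(i+1)$-th do not change.
By (\ref{gamma}), neither do those before the $i$-th. The remaining two
are $(\delta\times\delta)J(x_i,x_{i+1})$, with
$\delta=\gamma_{x_m}\cdots\gamma_{x_{i+2}}$, and
$(\delta\times\delta)Jr=r'(\delta\times\delta)J$. Therefore
$J_mr_i=r'_iJ_m$. The case $m=3$ gives the braid relation for $r'$, and
the dimensions agree by Remark~\ref{orbits}.
\end{proof}

\section{Non-degenerate braided sets}\label{general}

For completeness we include the bound that holds without the
square-free hypothesis \cite[Theorem~3.3 and Corollary~3.4]{CJO}. The
proof is a condensed form of the original one.

\begin{theorem}
Let $(X,r)$ be a non-degenerate braided set of finite cardinality $n$.
Then $\dim(A(K,X,r)_2)\geq\lceil n/2\rceil$, with equality if and only
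if $r'(x,y)=(\sigma(y),x)$ for some cycle $\sigma$ of length $n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{derived} we may take $(X,r)$ to be $\SD$. Put
$Z_x=\{\sigma_x^i(x)\mid i\geq0\}$. By (\ref{conj}), $\sigma_y=\sigma_x$
for all $y\in Z_x$, so the sets $Z_x$ partition $X$. Identify $Z_x$ with
$\Z/(m)$ through $i\mapsto\sigma_x^i(x)$. On $Z_x^2$ we then have
$r(i,j)=(j+1,i)$ and $r^2(i,j)=(i+1,j+1)$. So the $r^2$-orbits in
$Z_x^2$ are indexed by $d=i-j$, and $r$ permutes them by $d\mapsto1-d$.
This involution has one fixed point if $m$ is odd and none otherwise.
Hence $Z_x^2$ consists of $\lceil m/2\rceil$ $r$-orbits.

The partition has a single block exactly when all the $\sigma_x$ equal
one cycle of length $n$, and then there are $\lceil n/2\rceil$ orbits.
Otherwise some orbit lies outside all the $Z_x^2$, and there are at
least $n/2+1>\lceil n/2\rceil$ orbits.
\end{proof}

\section{The extremal examples}\label{examples}

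Here we verify that the solutions listed in Theorem~\ref{main} satisfy
the minimality condition. In each of them, (\ref{conj}) and
$\sigma_x(x)=x$ are immediate. The first example is due to Vendramin
(see \cite[Example~4.1]{CJO}).

\begin{example}\label{dihedral}
In type (1), $r(x,y)=(x+d,y+d)$, where $d=x-y$. Since $p$ is prime, the
pairs with a given difference $d\neq0$ form one orbit. Together with
the $p$ fixed pairs $(x,x)$, this gives $2p-1$ orbits.
\end{example}

\begin{example}\label{small}
In type (2), the orbits are the two fixed pairs and $\{(1,2),(2,1)\}$.
In type (3), they are the three fixed pairs, $\{(1,2),(2,1)\}$ and
$\{(1,3),(3,1),(2,3),(3,2)\}$. So there are $3$ and $5$ orbits,
respectively.
\end{example}

\section{Square-free non-degenerate braided sets}\label{squarefree}

In this section we prove Theorem~\ref{main}. For a finite square-free
$\SD$ braided set $(X,r)$ we use the notation
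$$n=|X|,\qquad \cS=\{\sigma_x\mid x\in X\},\qquad k=|\cS|,\qquad
X_s=\{x\in X\mid\sigma_x=s\}\quad(s\in\cS).$$
We call a pair $(x,y)$ \emph{mixed} if $\sigma_x\neq\sigma_y$, and an
$r$-orbit mixed if all its pairs are.

\begin{proposition}\label{count}
Let $(X,r)$ be a finite square-free $\SD$ braided set. Then $X^2$ has
at least $2n-1$ $r$-orbits. If it has exactly $2n-1$, then:
\begin{enumerate}
\item[(a)] $|X_s|\leq2$ for every $s\in\cS$;
\item[(b)] the set $s(\cS\setminus\{s\})$ is the same for all $s\in\cS$;
\item[(c)] there are $k-1$ mixed orbits, and in each of them every
element of $X$ occurs as a first coordinate.
\end{enumerate}
\end{proposition}

\begin{proof}
If $x,y\in X_s$, then $r(x,y)=(\sigma_y(y),x)=(y,x)$. So $X_s^2$ is a
union of $\binom{|X_s|+1}{2}\geq2|X_s|-1$ orbits, and this inequality
is strict when $|X_s|>2$. Summing over $s$, we get at least $2n-k$
orbits.

All other orbits are mixed; let $q$ be their number. Put
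$P=\{st\mid s,t\in\cS,\ s\neq t\}$. By Remark~\ref{sd},
$(x,y)\mapsto\sigma_x\sigma_y$ induces a surjection from the set of
mixed orbits onto $P$. Since $P$ contains $s(\cS\setminus\{s\})$ for
each $s\in\cS$, we have $q\geq|P|\geq k-1$. This proves the bound.

If the bound is attained, then (a) holds and $q=|P|=k-1$. Thus
$P=s(\cS\setminus\{s\})$ for every $s$, which gives (b), and a mixed
orbit is determined by its image in $P$. Given $x\in X$, that image can
be written as $\sigma_x\sigma_y$ with $(x,y)$ mixed. The orbit then
contains $(x,y)$, and (c) follows.
\end{proof}

The following lemma is the key step.

\begin{lemma}\label{squares}
Let $S$ be a subset of a group such that $|S|\geq3$ and
$wSw^{-1}\subseteq S$ for all $w\in S$. If the set $s(S\setminus\{s\})$
is the same for all $s\in S$, then $s^2=t^2$ for all $s,t\in S$.
\end{lemma}

\begin{proof}
The hypothesis gives
\begin{equation}\label{triple}
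a^{-1}bc\in S\setminus\{a\}\qquad
\text{for all }a,b,c\in S\text{ with }b\neq c.
\end{equation}
Let $s,t\in S$ and choose $w\in S\setminus\{s,t\}$. By (\ref{triple}),
$s^{-1}tw\in S$. Conjugating by $w$, we get $v=ws^{-1}t\in S$. By
(\ref{triple}) again,
$$u=v^{-1}ws=t^{-1}s^2\in S.$$
Since $s^{-1}tu=s$, a third application of (\ref{triple}) shows that
$u=t$. Hence $s^2=t^2$.
\end{proof}

\begin{theorem}\label{classification}
Let $(X,r)$ be a finite square-free $\SD$ braided set with $n>1$. If
$X^2$ has exactly $2n-1$ $r$-orbits, then $(X,r)$ is isomorphic to one
of the braided sets (1), (2), (3) of Theorem~\ref{main}.
\end{theorem}

\begin{proof}
We refer to parts (a), (b) and (c) of Proposition~\ref{count}.

Suppose that $k\geq3$. By (\ref{conj}) and (b), Lemma~\ref{squares}
applies to $\cS$. So $\sigma_x^2(y)=\sigma_y^2(y)=y$ for all $x,y\in X$,
that is, every $\sigma_x^2$ is the identity.

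Fix a mixed pair $(x_1,x_0)$. Because $r$ moves the first coordinate to
the second place, we may write $r^i(x_1,x_0)=(x_{i+1},x_i)$ for
$i\in\Z$. By Remark~\ref{sd}, $g=\sigma_{x_{i+1}}\sigma_{x_i}$ does not
depend on $i$. Then $\sigma_{x_{i+1}}=g\sigma_{x_i}$ and
$g(x_i)=\sigma_{x_{i+1}}(x_i)=x_{i+2}$. Hence, for all $i,j\in\Z$,
\begin{equation}\label{law}
\sigma_{x_i}=g^i\sigma_{x_0}\qquad\text{and}\qquad
\sigma_{x_i}(x_j)=g^{i-j}\sigma_{x_j}(x_j)=g^{i-j}(x_j)=x_{2i-j}.
\end{equation}
By (c), the $x_i$ exhaust $X$. So $\cS=\langle g\rangle\sigma_{x_0}$,
and $g$ has order $k$.

Let $0<d<k$. By (\ref{law}), the pair $(x_d,x_0)$ is mixed and its
orbit consists of the pairs $(x_{d(i+1)},x_{di})$, $i\in\Z$. Applying
(c) to this orbit, we obtain
\begin{equation}\label{multiples}
X=\{x_{di}\mid i\in\Z\}.
\end{equation}
Therefore $\cS=\langle g^d\rangle\sigma_{x_0}$, so $g^d$ has order $k$
whenever $0<d<k$. This means that $k$ is prime. For $d=2$,
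(\ref{multiples}) says that $X=\{g^i(x_0)\mid i\in\Z\}$, whence
$n\leq k$. Thus $x\mapsto\sigma_x$ is a bijection from $X$ onto $\cS$.
By (\ref{law}), it follows that $x_i=x_j$ if and only if
$i\equiv j\pmod k$, and that $i\mapsto x_i$ is an isomorphism from the
braided set of type (1), with $p=k$, onto $(X,r)$.

If $k=1$, then $n=2$ by (a), and $r(x,y)=(y,x)$. This is type (2).

Finally, let $\cS=\{s,t\}$ with $s\neq t$. The permutation $s$ fixes
$X_s$ pointwise, so it permutes $X_t$, and $s^2=\id$ by (a). The same
holds with $s$ and $t$ interchanged. For $x\in X_s$ and $y\in X_t$ we
get $r^2(x,y)=(t(x),s(y))$, and so $r^4(x,y)=(x,y)$. By (c), the
$2|X_s||X_t|$ mixed pairs form a single orbit. Hence
$|X_s||X_t|\leq2$. The sets $X_s$ and $X_t$ are not both singletons,
since otherwise $s=t=\id$. So we may assume that $X_s=\{1,2\}$ and
$X_t=\{3\}$. Then $s=\id$ and $t=(1,2)$, which is type (3).
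\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{derived}, $(X,r')$ is a square-free $\SD$ braided set,
and the structure algebras of $(X,r)$ and $(X,r')$ have the same
dimension in every degree. By Remark~\ref{orbits}, $\dim(A(K,X,r)_2)$
is therefore the number of $r'$-orbits in $X^2$.
Proposition~\ref{count} gives the lower bound. For $|X|>1$,
Theorem~\ref{classification} shows that equality can hold only in
types (1), (2) and (3), and Examples~\ref{dihedral} and~\ref{small}
show that it does hold there. The cardinalities of these types are
$p$, $2$ and $3$, all of them prime.
\end{proof}

\end{document}
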